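# Interpolation above Minimal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that only finitely many extensions of Johansson's minimal logic $\mathbf J$ have the Craig interpolation property, and that each of them is decidable and has the finite model property. Nevertheless, no algorithm decides whether a finitely axiomatized extension of $\mathbf J$ has Craig interpolation. The projective Beth property and restricted interpolation are undecidable above $\mathbf J$ as well. The finiteness proof uses amalgamation to reduce frames to configurations of at most three abnormal points.

## 1 Introduction

Maksimova showed that interpolation is rare among superintuitionistic logics: eight of them have it [8]. She also bounded the number of normal extensions of $\mathbf{S4}$ with interpolation [9], and Santschi and Vooijs [14] recently settled the six cases that remained. The corresponding problem for Johansson's minimal logic $\mathbf J$ [6], which is intuitionistic logic without *ex falso quodlibet*, has resisted solution. Above $\mathbf J$ it was not even known whether the number of logics with interpolation is finite [4, Open Question 12].

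A logic $L$ has the *Craig interpolation property* (CIP) if, whenever $\varphi\to\psi\in L$, some formula $\delta$ in the common atoms of $\varphi$ and $\psi$ satisfies $\varphi\to\delta\in L$ and $\delta\to\psi\in L$.

Write $f$ for the falsum of $\mathbf J$. Maksimova proved that finitely many logics have the CIP, and that the CIP is decidable, above $\mathbf J+p\vee(p\to f)$ [11] and above $\mathbf J+(f\to p)\vee(p\to f)$ [12]. She also showed that weak interpolation is decidable above $\mathbf J$ itself (see [12]). To our knowledge, the decision problem for the CIP above $\mathbf J$ has remained open.

We answer both questions. *Only finitely many extensions of $\mathbf J$ have the CIP*: two such logics coincide as soon as they have the same rooted frames with at most twelve points. Each of them is decidable and has the finite model property (Theorem 6.1). We do not compute their exact number. On the other hand, *the CIP is undecidable above $\mathbf J$* (Theorem 6.3).

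For superintuitionistic logics and above $\mathbf{S4}$, finiteness comes with a decision procedure [5]. Above $\mathbf{GL}$ the CIP is undecidable, but there continuum many logics have it [2, 5]. Minimal logic shows that finiteness and decidability can come apart.

**Method.** A frame for $\mathbf J$ has a normal part, where $f$ fails, and an abnormal part, where $f$ holds. We start from a gluing lemma: if two reductions of a frame affect disjoint sets of points, then every amalgam of the two reducts maps onto the frame. This generalizes arguments of Maksimova [8, 9]. For instance, a four-point cluster contains two disjoint pairs, which explains the cluster bounds $1,2,\omega$ in [14].

Gluing reduces every finite abnormal part to *patterns* with at most three points. We show that there are finitely many possibilities for the patterns of a logic with the CIP, and that finite abnormal parts suffice. The undecidability proof follows the scheme of Thomason and Chagrov [2, Chapter 17]. It hides an undecidable calculus inside every counterexample to a single axiom.

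**Outline.** Section 2 fixes notation. Section 3 introduces gluing and patterns, and Section 4 decomposes patterns into pieces of bounded size. Section 5 makes the abnormal part finite. Section 6 proves the two main theorems.

## 2 Preliminaries

**Logics and frames.** Formulas are built from atoms, $\top$ and $f$ using $\wedge,\vee,\to$. The logic $\mathbf J$ is positive intuitionistic logic, with no axioms for $f$. A *logic* is an extension of $\mathbf J$ closed under substitution and modus ponens. The superintuitionistic logics are those containing $f\to p$.

We use the topological form of Segerberg's semantics [15]; see [1] for the duality. A *frame* is an Esakia space $X$ with a greatest point $*$ and a clopen upset $Q\ni *$. The points of $Q$ are *abnormal* and those of $N=X\setminus Q$ are *normal*. Atoms are interpreted as non-empty clopen upsets, and $f$ as $Q$.

A *cover* is a continuous surjective p-morphism that preserves normality and abnormality. Covers are dual to embeddings of algebras. An *$L$-frame* is a frame validating $L$. Images of $L$-frames under covers, and their subframes ${\uparrow}x$, are $L$-frames. Every logic is complete for its rooted frames.

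**Theorem 2.1** (Maksimova [8, 10], see also [5]).

1. *A logic $L$ has the CIP iff any two covers $X_1\to X_0\leftarrow X_2$ of $L$-frames have an* amalgam, *that is, an $L$-frame with covers onto $X_1$ and $X_2$ making the square commute.*
2. *Seven consistent superintuitionistic logics have the CIP. Their rooted Esakia spaces are, respectively: all; those with a greatest point; chains; those of depth at most two; those of depth at most two with at most two maximal points; chains with at most two points; singletons.*
3. *Four logics containing $f$ have the CIP. Their rooted frames, which have no normal points, are, respectively: all; chains; chains with at most two points; singletons.*

The four logics in (3) are decidable and have the finite model property.

**Downsets.** We calculate with the sets on which formulas are false. For downsets $D,E$ put $D-E={\downarrow}(D\setminus E)$. This is the least downset whose union with $E$ contains $D$. We write $E\ll D$ if $E\subseteq D$ and $D-E=D$. We call $D$ and $E$ *independent* if $D-E=D$ and $E-D=E$. The sets $D-E$ and $E-D$ are always independent, and $E\cap(D-E)\ll D-E$. A *partition* of $D$ is a finite family of pairwise independent downsets with union $D$. Recall that $D={\downarrow}\max D$ for clopen $D$.

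Given a frame, let $\mathbf N$ consist of the clopen downsets of $N$, and let $\mathbf Q$ consist of the clopen downsets of $Q$ that omit $*$. For $a\in\mathbf Q$, let $|a|\in\mathbf N$ be the set of normal points below some point of $a$. Then $|a\cup b|=|a|\cup|b|$, and hence $|a|-|b|\subseteq|a-b|$. The possible falsity sets are the sets $D\cup a$ with $|a|\subseteq D$, and
$$(D\cup a)-(E\cup b)=(D-E)\cup|a-b|\cup(a-b).\tag{1}$$
Thus a frame amounts to a triple $(\mathbf N,\mathbf Q,|\cdot|)$ in which $|\cdot|$ preserves finite joins (cf. [13]). A frame covers each frame obtained by passing to subalgebras in this triple.

A rooted frame with $N\ne\emptyset$ and finite $Q$ is specified by $N$, the poset $Q\setminus\{*\}$, and the sets $|q|=N\cap{\downarrow}q$. In such specifications we omit points with $|q|=\emptyset$, and identify a point with its principal downset in $Q$. For normal $x$ we put $U_x=Q\cap{\uparrow}x$.

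**Bases.** *Until the end of Section 5, $L$ is a logic with the CIP and $f\notin L$.* By Theorem 2.1(1), $L+f$ has the CIP. So does $L+(f\to p)$, since the abnormal part of an amalgam can be collapsed to a point.

A *base* is a rooted Esakia space $N$ such that $N\cup\{*\}$ is an $L$-frame. The bases form one of the seven classes in Theorem 2.1(2). A frame *over* a base $N$ is a rooted frame with normal part $N$.

Given a cover of bases, we identify clopen downsets with their preimages. Suppose that a rooted poset $P$ satisfies the order condition defining bases and maps p-morphically onto $N$. Then the dual of the algebra of *all* downsets of $P$ is a base covering $N$. We call the move to this base *passing to $P$*.

A set $D\in\mathbf N$ is *inner* if $D\ll N$, that is, if it contains no maximal point of $N$. We put $\operatorname{reg}D=N-(N-D)={\downarrow}(D\cap\max N)$, and call $D$ *regular* if $D=\operatorname{reg}D$.

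We need the usual selective filtration in the following form.

**Lemma 2.2.** *Let $\kappa$ be a continuous monotone map from a base $N$ to a finite poset of colours. There is a finite base $N'\subseteq N$, of size computably bounded in the number of colours, such that:*

1. *the roots of $N$ and $N'$ have the same colour;*
2. *if $x\in N'$ and $x<y\in N$, then $\kappa(x)\ne\kappa(y)$, and $x<y'$ for some $y'\in N'$ with $\kappa(y')=\kappa(y)$.*

*In particular, $\max N'=N'\cap\max N$.*

*Proof.* Every point lies below a point that is maximal in its colour. Choose such a point for the root. For each chosen $x$ and each other colour occurring above $x$, choose a point above $x$ that is maximal in this colour. Colours increase strictly, so the process stops. Each of the seven order conditions passes to rooted subposets whose maximal points are maximal in $N$. ∎

## 3 Gluing Frames

**Lemma 3.1** (Gluing). *Let $\pi_i\colon X\to X_i$ and $h_i\colon X_i\to X_0$, for $i=1,2$, form a commutative square of covers. Suppose that $X_0$ is the disjoint union of clopen sets $Z_1,Z_2$ such that $\pi_i$ and $h_{3-i}$ are injective over $Z_i$. If $X_1$ and $X_2$ are $L$-frames, then so is $X$.*

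*Proof.* Let $g_i\colon Y\to X_i$ be an amalgam. For $y$ over $Z_i$, put $g(y)=\pi_i^{-1}g_i(y)$. This defines a continuous surjection $g\colon Y\to X$. The injectivity assumption on $h_1,h_2$ gives $\pi_1g=g_1$ and $\pi_2g=g_2$ everywhere.

Let $y\le y'$ with $y'$ over $Z_i$. Then $\pi_ig(y)\le\pi_ig(y')$, so some $x\ge g(y)$ satisfies $\pi_i(x)=\pi_ig(y')$. By injectivity $x=g(y')$, so $g$ is monotone.

Let $g(y)\le x$ with $x$ over $Z_i$. Some $y'\ge y$ satisfies $g_i(y')=\pi_i(x)$, and then $g(y')=x$. Hence $g$ is a cover. ∎

**Corollary 3.2** (Change of base). *Let $N'\to N$ be a cover of bases. A frame $(\mathbf N,\mathbf Q,|\cdot|)$ over $N$ is an $L$-frame iff $(\mathbf N',\mathbf Q,|\cdot|)$ is.*

*Proof.* The second frame covers the first. For the other direction, glue the first frame and $N'\cup\{*\}$ over $N\cup\{*\}$, using the sets $\{*\}$ and $N$. ∎

In the rest of Sections 3–5 we amalgamate only frames over the same base $N$, along covers that are the identity on $N$. A point of the amalgam lying over the root of $N$ then generates a rooted amalgam. So we may take amalgams to be frames over a cover of $N$.

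**Definition 3.3** (Patterns). Let $N$ be a base and $A,B,C\in\mathbf N$.

- $A$ is a *label* if the frame with one point $a$, where $|a|=A$, is an $L$-frame.
- $C\prec A$ if $C\subseteq A$ and the frame $c<a$, with $|c|=C$ and $|a|=A$, is an $L$-frame.
- $\Delta(A,B,C)$ if $C\subseteq A\cap B$ and the frame $c<a,b$, with $a,b$ incomparable and $|a|=A$, $|b|=B$, $|c|=C$, is an $L$-frame.

We call statements $C\prec A$ and $\Delta(A,B,C)$ *patterns*. Being a label is the pattern $\emptyset\prec A$.

By Corollary 3.2, the truth of a pattern depends only on the subalgebra of $\mathbf N$ generated by its arguments. True patterns stay true when restricted to $N\cap{\uparrow}x$. We use both facts freely.

**Lemma 3.4.** *In an $L$-frame over a base, the following hold for $a,b,c\in\mathbf Q$. The set $|a|$ is a label. If $c\ll a$, then $|c|\prec|a|$. If $a,b$ are independent, then $\Delta(|a|,|b|,|a\cap b|)$.*

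*Proof.* The sets $\{\emptyset,a\}$, $\{\emptyset,c,a\}$ and $\{\emptyset,a\cap b,a,b,a\cup b\}$ are subalgebras of $\mathbf Q$. ∎

In particular, the arguments of true patterns are labels, and $\Delta(A,B,C)$ implies $C\prec A$.

**Lemma 3.5** (Unions).

1. *For labels $A_1,\dots,A_n$, some $L$-frame over a cover of the base has elements $a_i\in\mathbf Q$ with $|a_i|=A_i$. Hence labels are closed under unions.*
2. *If $C_i\prec A_i$ for $i=1,2$, then $C_1\cup C_2\prec A_1\cup A_2$.*
3. *If $\Delta(A_i,B,C_i)$ for $i=1,2$, then $\Delta(A_1\cup A_2,B,C_1\cup C_2)$. The same holds with the first two arguments interchanged.*

*Proof.* For (1) and (2), amalgamate the witnessing frames over $N\cup\{*\}$. Here $c_i\ll a_i$ implies $c_1\cup c_2\ll a_1\cup a_2$. For (3), amalgamate over the subalgebra $\{\emptyset,b\}$. Each $a_i$ is independent of $b$, hence so is $a_1\cup a_2$. Now apply Lemma 3.4. ∎

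**Proposition 3.6** (Pair criterion). *A frame over a base, with $Q$ finite, is an $L$-frame iff for all $q,r\in Q\setminus\{*\}$:*

- *$|q|$ is a label;*
- *$|q|\prec|r|$ if $q<r$;*
- *$\Delta(|q|,|r|,|Q\cap{\downarrow}q\cap{\downarrow}r|)$ if $q$ and $r$ are incomparable.*

*Proof.* Necessity is Lemma 3.4. Conversely, every element of $\mathbf Q$ is the union of the principal downsets of its maximal points. So, by Lemma 3.5, the three conditions imply all conclusions of Lemma 3.4. These pass to subalgebras of $\mathbf Q$. We show by induction on the size of $Q$ that they imply validity of $L$.

Following [7], call a pair of points of $Q$ *reducible* if they have the same strict successors, or if one is the only immediate successor of the other. Identifying a reducible pair gives a cover. If $Q$ has two disjoint reducible pairs, Lemma 3.1 and the induction hypothesis apply.

Suppose that it does not, and put $S=Q\setminus\{*\}$. Any two points of $\max S\cup\{*\}$ form a reducible pair, so $S$ has at most two maximal points.

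If $\max S=\{a\}$ and $S\ne\{a\}$, choose $c$ maximal in $S\setminus\{a\}$. A maximal point $d$ of $S\setminus\{a,c\}$ would give the reducible pairs $\{c,d\}$ and $\{a,*\}$. So $S=\{c,a\}$.

If $\max S=\{a,b\}$, no point has $a$ or $b$ as its only immediate successor. Hence a maximal point $c$ of $S\setminus\{a,b\}$, if there is one, lies below both. A maximal point $d$ of $S\setminus\{a,b,c\}$ would again give the reducible pairs $\{c,d\}$ and $\{a,*\}$.

Thus the frame is one of those in Definition 3.3, and is an $L$-frame by assumption. ∎

Amalgamation also allows us to split abnormal sets along their labels.

**Lemma 3.7** (Refinement). *In (1), (2) and (4), let all capital letters denote labels.*

1. *If $|a|=A_1\cup\dots\cup A_n$ in an $L$-frame over a base, then in some rooted $L$-frame covering it, $a=a_1\cup\dots\cup a_n$ with $|a_i|=A_i$.*
2. *If $C'\subseteq C\prec A\subseteq A'$, then $C'\prec A'$. If $\Delta(A,B,\emptyset)$, $A'\subseteq A$ and $B'\subseteq B$, then $\Delta(A',B',\emptyset)$.*
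3. *Let $(A_i)$ and $(B_j)$ be partitions of $A$ and $B$ into labels. If $\Delta(A,B,C)$, then over some cover $C=\bigcup C_{ij}$ with $\Delta(A_i,B_j,C_{ij})$. If $C\prec A$, then over some cover $C=\bigcup C_i$ with $C_i\prec A_i$.*
4. *If $A,B$ are independent, then over some cover $\Delta(A,B,C)$ holds for some $C$.*

*Proof.* (1) Take the frame from Lemma 3.5(1), and amalgamate it with the given frame by identifying $\{\emptyset,\bigcup a_i\}$ with $\{\emptyset,a\}$.

(2) By (1), an element of $\mathbf Q$ acquires, in a cover, a subset with any given smaller label. This gives the claims about $C'$ and $\Delta$. To enlarge $A$, take the union with $\emptyset\prec A'$.

(3) Let $a,b$ witness $\Delta(A,B,C)$, and write $a=\bigcup a_i$ and $b=\bigcup b_j$ as in (1). Put $a_i'=a_i-b$ and $b_j'=b_j-a$. Then $\bigcup a_i'=a$ and $|a_i'|\subseteq A_i$. Hence
$$|a_i'|\supseteq A_i-\textstyle\bigcup_{k\ne i}A_k=A_i.$$
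Likewise $|b_j'|=B_j$. The sets $a_i',b_j'$ are independent, so we can take $C_{ij}=|a_i'\cap b_j'|$. For $c\ll a$, use $a_i'=a_i-c$ and $C_i=|c\cap a_i'|$.

(4) Take $a,b$ as in Lemma 3.5(1). The independent sets $a-b$ and $b-a$ still have labels $A$ and $B$. ∎

## 4 Decomposing Patterns

Even one downset can generate an infinite subalgebra of $\mathbf N$, so Proposition 3.6 leaves infinitely many patterns to consider. In this section we reduce them to finitely many.

Every non-empty inner set generates the algebra of the two-point chain. Every *proper* regular set, meaning one other than $\emptyset$ and $N$, generates the algebra of the three-point fork. Thus, up to covers, there is only one set of each of these two kinds.

**Lemma 4.1.** *Let $\mathcal N$ be one of the seven classes in Theorem 2.1(2). Let $\mathcal K$ be a class of pairs $(N,C)$ with $N\in\mathcal N$ and $C\in\mathbf N$. Suppose that membership in $\mathcal K$ is invariant under covers, and is preserved by restriction to ${\uparrow}x$ and by binary unions. If $(N,C)\in\mathcal K$, then each of $\operatorname{reg}C$ and $C-\operatorname{reg}C$ is empty or gives a pair in $\mathcal K$.*

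*Proof.* If $C-\operatorname{reg}C\neq\emptyset$, restrict $(N,C)$ to the upset of a maximal point of this set. We obtain a non-empty inner set in $\mathcal K$, so $\mathcal K$ contains all such sets.

Put $R=\operatorname{reg}C$ and $R'=N-R$. If $R=N$, then $R=C$. So suppose that $R$ is proper. It suffices to find one proper regular set in $\mathcal K$.

Restrict to ${\uparrow}z$, where $z$ is maximal in $R\cap R'$. Collapse each of the sets $R\setminus R'$, $C\cap(R'\setminus R)$ and $N\setminus C$ to a point; call these points $u,v,w$. If the second set is empty, we obtain the fork with a proper regular set, and are done. Otherwise we obtain the poset $z<u$, $z<v<w$, with the set $\{z,u,v\}$. In that case $\mathcal N$ is the class of all rooted spaces. On the tree
$$0<1,\qquad 0<2<3,\qquad 0<4<5,$$
both $\{0,2,4,5\}$ and $\{0,2,3,4\}$ give pairs that cover the one just obtained. Their union is a proper regular set. ∎

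The lemma applies to the class of labels. Call $L$ *separating* if some proper regular set is a label. In that case all regular sets are labels. If $L$ is not separating, every label is either $N$ or inner.

Call a pattern *small* if its arguments lie in a subalgebra of $\mathbf N$ whose dual has at most eight points.

**Proposition 4.2.** *Over a suitable cover of its base, every true pattern follows from true small patterns by Lemma 3.5(2),(3). The number of small patterns needed is bounded by an absolute constant.*

*Proof.* We treat $\Delta(A,B,C)$. For $C\prec A$, put $B=A$ and use only the pairs with $i=j$ below.

Membership in $A,B,C$ gives at most five colours. If $N$ is a chain, identify points of the same colour. If it has depth at most two, identify maximal points of the same colour. In both cases the pattern is already small. So we may assume that the bases are either all rooted spaces, or all those with a greatest point.

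*Step 1: partitioning $A$ and $B$.* Pass to the poset $N$. Classify the points of $\max A\cup\max B$ by their membership in $A$, $B$, $C$, $\max A$, $\max B$ and $\max N$. Subdivide the classes inside $(\max A\cap B)\setminus\max B$ according to which classes inside $\max B\setminus A$ their points lie below. Do the same with $A$ and $B$ interchanged.

The downsets of the resulting classes give partitions of $A$ and $B$. For members $A',B'$ of these two partitions,
$$A'=B',\quad\text{or }A'\ll B',\quad\text{or }B'\ll A',\quad\text{or }A',B'\text{ are independent.}\tag{2}$$
Indeed, if a point of $\max A$ is strictly below a point of $\max B$, the first lies in $B\setminus\max B$ and the second lies outside $A$. Each member is inner or regular, and is a label by Lemma 4.1.

*Step 2: finite subalgebras.* We obtain partitions $(A_i)$ and $(B_j)$ into labels with the following property. Each pair $A_i,B_j$ lies in a subalgebra whose dual $P$ has at most six points, and whose least non-empty element $E$ satisfies
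$$C\cap A_i\cap B_j\subseteq E\qquad\text{or}\qquad A_i=B_j\subseteq C.\tag{3}$$

If $L$ is not separating, keep the partitions of Step 1. Their members are inner or equal to $N$. By (2), $\{\emptyset,A_i\cap B_j,A_i,B_j,A_i\cup B_j,N\}$ is a subalgebra as required.

If $L$ is separating, all rooted spaces are bases. Pass to the poset obtained by adding three incomparable *tips* $y^0,y^1,y^2$ above each $y\in\max N$. Replace each regular member ${\downarrow}M$, where $M\subseteq\max N$, by the three sets ${\downarrow}\{y^k:y\in M\}$.

Let $A_i,B_j$ arise from $A',B'\subseteq N$. Divide $A'\cup B'$ into $A'\cap B'$, $A'\setminus B'$ and $B'\setminus A'$. Divide all other points by membership in $A_i$ and $B_j$, which gives at most three further classes. Every point of $N$ sees a tip outside $A_i\cup B_j$. If $A_i$ has tips, the points of $N$ that see one of them are exactly those of $A'$, and likewise for $B_j$. By (2), every point of $A'\cap B'$ sees every class. So the classes are the fibres of a p-morphism onto a poset $P$, and $E=A'\cap B'$.

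Finally, $A_i\cap B_j=E$ unless $A_i=B_j$ has tips. In that case $C$ contains all of these tips or none of them. This proves (3).

*Step 3: decomposing $C$.* By Lemma 3.7(3), over a further cover $C=\bigcup C_{ij}$ with $\Delta(A_i,B_j,C_{ij})$. These patterns yield $\Delta(A,B,C)$ by unions. If $A_i=B_j\subseteq C$, independence of the members forces $C_{ij}=A_i$, and the pattern is small.

Otherwise $C_{ij}\subseteq E$. For a rooted space $M$, let $P[M]$ be $P$ with its root replaced by $M$. The current base covers $P[E]$, and the pattern descends to $P[E]$. Let $\mathcal K$ consist of the pairs $(M,C')$ such that $\Delta(A_i,B_j,C')$ holds over $P[M]$. Here $M$ ranges over bases if $P$ is a singleton, and over all rooted spaces otherwise.

By Lemma 4.1, $C_{ij}$ is a union of at most two sets from $\mathcal K$, each inner or regular in $E$. Each of them descends to an $M$ with at most three points. The corresponding patterns descend to $P[M]$, so they are small. ∎

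## 5 Finite Abnormal Parts

We now show that frames with finite $Q$ suffice. The obstacle is that a finite approximation of $Q$ can lose common lower bounds, which changes the third argument of $\Delta$.

Call $L$ *directed* if $\Delta(D,D,\emptyset)$ fails for some inner label $D$. If $L$ is not directed, most lower bounds turn out to be dispensable. If it is directed, they can be chosen canonically.

**Lemma 5.1** (Shrinking). *Suppose that $L$ is not directed, $\Delta(A,B,C)$ holds, and $C'\subseteq C$ is a label. If $\Delta(N,N,\emptyset)$ holds or $\operatorname{reg}C\subseteq C'$, then $\Delta(A,B,C')$.*

*Proof.* Let $G$ be the frame $c<a,b$ witnessing $\Delta(A,B,C)$.

*Step 1: the conclusion holds if $\Delta(A,A,\emptyset)$.* Let $F$ consist of disjoint chains $c_1<a_1$ and $c_2<a_2$, labelled $(C,A)$ and $(C',A)$. It is an $L$-frame by Proposition 3.6 and Lemma 3.7(2). Amalgamate $F$ and $G$ over the chain $c<a$. In the amalgam, $a$ is the disjoint union of $a_1$ and $a_2$, and $a_2\cap b=c_2\ll a_2$. So $a_2$ and $b$ are independent, and $\Delta(A,B,C')$ follows.

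By symmetry, this settles the cases where $A$ or $B$ is inner. It also settles the case where $\Delta(N,N,\emptyset)$ holds.

*Step 2: a reduction.* Suppose that $\Delta(N,N,\emptyset)$ fails. Restricting to maximal points shows that $R=\operatorname{reg}(A\cap B)$ is contained in $C$, hence in $C'$. Partition $A$ into the labels $A-\operatorname{reg}A$, $R$ and $\operatorname{reg}A-R$, and partition $B$ likewise.

Write $C=\bigcup C_{ij}$ as in Lemma 3.7(3). By unions, it suffices to shrink each $C_{ij}$ to $C_{ij}\cap C'$. For the pair $(R,R)$ nothing changes. For all other pairs $A_i\cap B_j$ is inner, so $C_{ij}\cap C'$ is a label.

We may therefore assume that $A,B$ are non-empty regular sets, $A\cap B$ is inner, and $C\ne\emptyset$. Then $A$ and $B$ are independent, and all inner and all regular sets are labels.

*Step 3: an auxiliary frame.* Let $G_a$ be $G$ with an extra point $d<a$ such that $|d|=C$. The pairs $\{d,a\}$ and $\{b,*\}$ are reducible. The first reduct is $G$. The second is $c,d<a$, which is an $L$-frame because $C\prec A$ and $\Delta(C,C,\emptyset)$. By gluing, $G_a$ is an $L$-frame. Its points $d,b$ give $\Delta(C,B,\emptyset)$.

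Symmetrically, there is an $L$-frame $G_b$, and $\Delta(C,A,\emptyset)$ holds. This step applies to any true pattern $\Delta(A,B,C)$ with $C$ non-empty and inner.

*Step 4: $\Delta(D,E,\emptyset)$ holds for all inner $D$ and all labels $E$.* By Lemma 3.7(4), $\Delta(A,N-A,C_0)$ holds over some cover, and $C_0$ is inner. If $C_0\ne\emptyset$, put $D=C_0$ and use Step 3. If $C_0=\emptyset$, put $D=A\cap(N-A)$ and use Lemma 3.7(2).

Either way, $D$ is a non-empty inner set with $\Delta(D,A,\emptyset)$ and $\Delta(D,N-A,\emptyset)$. So $\Delta(D,N,\emptyset)$ holds for this $D$, and hence for every inner $D$. Now apply Lemma 3.7(2).

*Step 5: $C\prec A\cap B$.* Identifying $a$ and $b$ maps both $G_a$ and $G_b$ onto the frame $c,d<r$. In an amalgam,
$$r=a_1\cup b_1=a_2\cup b_2,\qquad d\ll r,\qquad d\cap b_1=d\cap a_2=\emptyset,$$
where $|a_k|=A$ and $|b_k|=B$. Every point of $d$ lies below a maximal point of $r$. That point is outside $d$, $b_1$ and $a_2$, so it lies in $a_1\cap b_2$. Thus $d\ll a_1\cap b_2$, and the claim follows from Lemma 3.7(2).

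*Step 6: conclusion.* Let $F$ consist of disjoint chains $c_1<r_1$ and $c_2<r_2$, labelled $(C,A\cap B)$ and $(C',A\cup B)$. By Steps 4 and 5 and Proposition 3.6, it is an $L$-frame. Amalgamate $F$ and $G$ over the chain labelled $(C,A\cup B)$.

In the amalgam, $a\cup b$ is the disjoint union of $r_1$ and $r_2$. Hence $a\cap r_2$ and $b\cap r_2$ are independent, and their intersection is $c_2$. Their labels lie in $A$ and $B$ respectively, and have union $A\cup B$. As $A,B$ are independent, these labels are $A$ and $B$. Therefore $\Delta(A,B,C')$. ∎

**Proposition 5.2.** *Suppose that $L$ is not directed. If $\varphi$ is refuted in an $L$-frame over a base, then it is refuted in one whose abnormal part has size computably bounded in $\varphi$.*

*Proof.* Let $\mathbf B_0\subseteq\mathbf Q$ be generated under $\cup$ and $-$ by $\emptyset$ and the abnormal parts of the falsity sets of the subformulas of $\varphi$. By Diego's theorem [3], finitely generated implicative semilattices are finite. So $\mathbf B_0$ is finite, of computably bounded size.

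Any finite $\mathbf B\supseteq\mathbf B_0$ closed under $\cup$ and $-$ is a distributive lattice. Its meet $a\sqcap b$ is the largest member of $\mathbf B$ inside $a\cap b$. By (1), the frame $(\mathbf N,\mathbf B,|\cdot|)$ refutes $\varphi$. By Proposition 3.6 and Lemma 5.1, it is an $L$-frame provided that $\Delta(N,N,\emptyset)$ holds, or that
$$\operatorname{reg}|a\cap b|\subseteq|a\sqcap b|\quad\text{for all }a,b\in\mathbf B.\tag{4}$$
So suppose that $\Delta(N,N,\emptyset)$ fails. We arrange (4).

For $y\in\max N$, put $h_y(a)=a\cap U_y$. This map preserves $\cup$, $\cap$ and $-$, and $h_y(a)\neq\emptyset$ iff $y\in|a|$. Two non-empty sets in $h_y(\mathbf Q)$ always meet, since $\Delta(N,N,\emptyset)$ fails.

Let $\mathcal F_y=\{a\in\mathbf B_0:y\in|a|\}$. Call $y$ *bad* if $h_y(\mathbf B_0)$ has at least two minimal non-empty members. This depends only on $\mathcal F_y$, because $h_y(a)\subseteq h_y(b)$ iff $a-b\notin\mathcal F_y$.

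For each family $\mathcal F$ belonging to a bad point, put
$$R_{\mathcal F}={\downarrow}\{y\in\max N:\mathcal F_y=\mathcal F\}.$$
This is a clopen regular subset of $|\bigcap\mathcal F|$. It is a label, since it equals $N=|\bigcap\mathcal F|$ when $L$ is not separating. By Lemma 3.7(1), after passing to a cover there are sets $g_{\mathcal F}\subseteq\bigcap\mathcal F$ with $|g_{\mathcal F}|=R_{\mathcal F}$. Let $\mathbf B$ be generated by $\mathbf B_0$ and these sets.

We claim that for maximal $y$, the algebra $h_y(\mathbf B)$ has at most one minimal non-empty member. Note that $h_y(g_{\mathcal F})=\emptyset$ unless $\mathcal F=\mathcal F_y$. So the claim is clear if $y$ is not bad.

If $y$ is bad, then $g=h_y(g_{\mathcal F_y})$ is non-empty and lies inside every non-empty $e\in h_y(\mathbf B_0)$. Take distinct minimal non-empty $s,t\in h_y(\mathbf B_0)$. The set $e-((e-s)\cup(e-t))$ belongs to $h_y(\mathbf B_0)$ and lies inside $s\cap t$, so it is empty. Therefore $e-g\supseteq(e-s)\cup(e-t)=e$. It follows that $h_y(\mathbf B)=h_y(\mathbf B_0)\cup\{g\}$, which proves the claim.

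Now let $a,b\in\mathbf B$ and let $y\in|a\cap b|$ be maximal in $N$. Choose $c\in\mathbf B$ such that $h_y(c)$ is the least non-empty member of $h_y(\mathbf B)$. Then $c'=c-((c-a)\cup(c-b))$ lies inside $a\cap b$, and $h_y(c')=h_y(c)$. So $y\in|a\sqcap b|$, and (4) holds. ∎

We turn to the directed case, in which all inner sets are labels. Write $A\mathbin\#B$ for $\Delta(A,B,A\cap B)$.

**Lemma 5.3.** *Suppose that $L$ is directed.*

1. *In every $L$-frame, each $U_x$ has a least point $\rho(x)$. Hence $|a\cap b|=|a|\cap|b|$.*
2. *Labels $C\ll A$ satisfy $C\prec A$. Independent labels $A,B$ satisfy $A\mathbin\#B$.*
3. *Let $R$ be a regular label. Then $N\prec N$ implies $R\prec R$; $N\mathbin\#N$ implies $R\mathbin\#R$; and $D\mathbin\#N$ implies $D\mathbin\#R$.*
4. *If $D\mathbin\#B$ and $E$ is a label with $D\ll E\subseteq B$, then $D\mathbin\#E$.*

*Proof.* (1) By compactness, two distinct minimal points of $U_x$ would lie in disjoint clopen downsets of $U_x$. Then $\Delta(A,B,\emptyset)$ would hold over $N\cap{\uparrow}x$ for some non-empty $A,B$. If $x$ is maximal, this is $\Delta(N,N,\emptyset)$. If not, pass to the poset $N\cap{\uparrow}x$, where $\{x\}\subseteq A\cap B$ is inner. In both cases Lemma 3.7(2) contradicts directedness.

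(2) Take $c,a$ with labels $C,A$ as in Lemma 3.5(1). Then $|a-c|=A$, and $|c\cap(a-c)|=C$ by (1). This gives $C\prec A$. The second claim follows from (1) and Lemma 3.7(4).

(3) Apply Lemma 3.7(3) to the partition of $N$ into $R$ and $N-R$.

(4) Let $a,b$ witness $D\mathbin\#B$. In a cover, take $b'\subseteq b$ with label $E$. Then $b'-a$ has label $E$ and is independent of $a$. ∎

**Proposition 5.4.** *Suppose that $L$ is directed. If $\varphi$ is refuted in an $L$-frame $X$ over a base, then it is refuted in one of size computably bounded in $\varphi$.*

*Proof.* Fix a refuting valuation. The *type* $t(z)$ of a point is the set of subformulas of $\varphi$ true at $z$. Apply Lemma 2.2 to the colouring $\kappa(x)=(t(x),t[U_x])$, with the second coordinate ordered by reverse inclusion. This gives a finite base $N'$.

*The frame.* For $x\in N'$, let
$$\Phi_x=U_x\setminus\Big(\{*\}\cup\bigcup_{x<y\in N}U_y\Big).$$
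The point $x$ is isolated in ${\uparrow}x$, so the removed set is a closed upset. Hence, in the frame ${\uparrow}x$, each point of $\Phi_x$ lies in an element of $\mathbf Q$ with label $\{x\}$.

If $\Phi_x\ne\emptyset$, then $\rho(x)\in\Phi_x$. In this case choose a finite $S_x\subseteq\Phi_x$ containing $\rho(x)$ with the following property: whenever $q\in S_x$ and $q\le r\in\Phi_x$, there is $r'\in S_x$ with $q\le r'$ and $t(r')=t(r)$. New witnesses are needed only for strictly larger types, so the size of $S_x$ is bounded. If $\Phi_x=\emptyset$, let $S_x=\{\rho(x)\}$ for non-maximal $x$, and $S_x=\emptyset$ for maximal $x$.

Let $F$ have base $N'$, and abnormal points $*$ and $(x,q)$ for $x\in N'$ and $q\in S_x$. The label of $(x,q)$ is ${\downarrow}x$, and
$$(x,q)\le(y,r)\iff(x=y\text{ and }q\le r)\ \text{ or }\ (x<y\text{ and }t(q)\subseteq t(r)).$$
We make one modification if $L$ is not separating. Then all maximal $y$ have the same $U_y$. We choose the same $S_y$ for all of them and identify the copies of each point, whose label becomes $N'$.

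In either case, all labels used are labels in the sense of Definition 3.3. Moreover, $(x,\rho(x))$ is the least abnormal point above $x$ whenever $S_x\neq\emptyset$.

*$F$ refutes $\varphi$.* Give $(x,q)$ the type of $q$. Types increase along the order of $F$. By the usual induction on subformulas, it suffices that each point of $F$ sees every type that its original sees in $X$.

For the types of normal points this is Lemma 2.2. Let $x\in N'$ and $\tau\in t[U_x]$ with $\tau\ne t(*)$. Choose $y\ge x$ in $N'$ maximal with $\tau\in t[U_y]$. By Lemma 2.2, no normal point strictly above $y$ in $X$ sees an abnormal point of type $\tau$. So $\tau$ occurs in $\Phi_y$, and hence in $S_y$.

Finally, consider $(x,q)$ and a point $r\ge q$ with $t(r)\ne t(*)$. If $r\in\Phi_x$, there is a witness in $S_x$. Otherwise $t(r)\in t[U_y]$ for some $y>x$, which we may take in $N'$. The previous case supplies a point of type $t(r)$ above $y$, and it lies above $(x,q)$.

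*$F$ is an $L$-frame.* We check Proposition 3.6 for distinct points $(x,q)$ and $(y,r)$. Because of the least points noted above, the pattern required for an incomparable pair is $\#$. If $x,y$ are incomparable, or if $x<y$ and $(x,q)<(y,r)$, Lemma 5.3(2) applies. Two cases remain.

*Case 1: $x=y$.* Then $q,r\in\Phi_x$, and we work in the subframe ${\uparrow}x$ of $X$.

If $q<r$, choose $a\ni r$ with label $\{x\}$, and $c\ni q$ with $r\notin c$. The pair $c\cap(a-c)\ll a-c$ gives $\{x\}\prec\{x\}$.

If $q,r$ are incomparable, choose $a\ni q$ and $b\ni r$, both with label $\{x\}$, such that $r\notin a$ and $q\notin b$. The pair $a-b$, $b-a$ gives $\{x\}\mathbin\#\{x\}$.

For non-maximal $x$ this is the required pattern, since all non-empty inner sets behave alike. For maximal $x$, apply Lemma 5.3(3).

*Case 2: $x<y$ and the two points are incomparable.* Then $q\not\le r$ in $X$. So $q\ne\rho(x)$, and $q\in\Phi_x$. Again we work in ${\uparrow}x$, and write $N_x$ for its base. Choose $a\ni q$ with label $\{x\}$, and $b\ni r$ with $q\notin b$. The pair $a-b$, $b-a$ gives $\{x\}\mathbin\#B$ for some $B\ni y$.

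If $y$ is not maximal, pass to the poset $N_x$. Lemma 5.3(4) gives $\{x\}\mathbin\#{\downarrow}y$. This is the required pattern, as both generate a four-element chain.

If $y$ is maximal, Lemma 5.3(4) gives $\{x\}\mathbin\#R$ for $R=\operatorname{reg}B$. Suppose that $R\neq N_x$, and put $R'=N_x-R$. The subalgebra $\{\emptyset,\{x\},R\cap R',R,R',N_x\}$ has an automorphism that fixes $\{x\}$ and exchanges $R$ and $R'$. So $\{x\}\mathbin\#R'$ holds too. In all cases we obtain $\{x\}\mathbin\#N_x$. Hence ${\downarrow}x\mathbin\#N'$ holds over $N'$, and Lemma 5.3(3) finishes the proof. ∎

## 6 Main Theorems

**Theorem 6.1** (Finiteness). *Two extensions of $\mathbf J$ with the CIP are equal if they have the same rooted frames with at most twelve points. In particular, only finitely many extensions of $\mathbf J$ have the CIP. Each of them has the finite model property and is decidable.*

*Proof.* Let $L$ have the CIP. The logic $L+f$ is one of the four in Theorem 2.1(3), and these are distinguished by frames with at most four points. So assume $f\notin L$. The rooted $L$-frames with at most twelve points then also determine the class of bases and the true small patterns.

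Call a finite frame over a base *certified* if all the patterns that Proposition 3.6 requires of it follow by unions from true small patterns over that base. Certified frames are $L$-frames. Whether a frame is certified is decidable, and depends only on the finite data just listed. It therefore suffices to prove the following: if $\varphi\notin L$ and $\varphi\in L+f$, then $\varphi$ is refuted in a certified frame of computably bounded size.

Such a $\varphi$ is refuted in a rooted $L$-frame with a normal root. By Propositions 5.2 and 5.4, we may assume that $Q$ has bounded size. Apply Proposition 4.2 in turn to each pattern required by Proposition 3.6. After changing the base, all of them follow by unions from boundedly many true small patterns.

Let $\Omega\subseteq\mathbf N$ be the finite sublattice generated by the labels $|q|$, the subalgebras witnessing smallness, and the normal parts of the falsity sets of the subformulas of $\varphi$. Apply Lemma 2.2 to the colouring by membership in the elements of $\Omega$. The map $D\mapsto D\cap N'$ is injective on $\Omega$, and preserves unions, intersections and differences of its elements. So the frame over $N'$ with the same $Q$ and the restricted labels is certified. By (1), it refutes $\varphi$. ∎

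For the decision problem, we use the formula
$$\gamma=f\vee\big(f\to(p\to q)\vee(q\to p)\big).$$
A frame validates $\gamma$ iff ${\uparrow}r$ is a chain for all normal $x$ and all $r\in U_x$.

**Lemma 6.2.** *The logic $\mathbf J+\gamma$ has the CIP.*

*Proof.* Let $X_1\to X_0\leftarrow X_2$ be covers of frames validating $\gamma$. Start with the disjoint union of the posets $N_1\times_{N_0}N_2$ and $Q_1\times_{Q_0}Q_2$.

Let $(x_1,x_2)$ and $(r_1,r_2)$ be points of these two posets with $x_i\le r_i$. The chains ${\uparrow}r_1$ and ${\uparrow}r_2$ map onto the same chain in $X_0$. Over each of its points, their fibres are closed intervals $I_1,I_2$. The union of all the sets
$$(I_1\times\{\min I_2\})\cup(\{\max I_1\}\times I_2)$$
is a chain that projects onto both ${\uparrow}r_i$. Attach a fresh copy of this chain above ${\downarrow}(x_1,x_2)$, and identify its top with $(*,*)$. Do this for all such pairs of points.

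In the resulting poset, declare only the points of $N_1\times_{N_0}N_2$ normal. This poset validates $\gamma$, and its projections are surjective p-morphisms that commute over $X_0$. The dual of its algebra of non-empty upsets is the required amalgam. ∎

Write $\vdash_L$ for derivability from $L$ by modus ponens. A logic has the *restricted interpolation property* (IPR) if the following holds for disjoint tuples of atoms $\bar s,\bar p,\bar r$: whenever $\alpha(\bar s,\bar p),\beta(\bar s,\bar r)\vdash_L\eta(\bar s)$, there is $\delta(\bar s)$ with $\alpha\vdash_L\delta$ and $\delta,\beta\vdash_L\eta$. Above $\mathbf J$, the CIP implies the projective Beth property, which implies the IPR; see [12].

**Theorem 6.3** (Undecidability). *No algorithm decides, given $\varphi$, whether $\mathbf J+\varphi$ has the CIP. The same holds for the projective Beth property and for the IPR.*

*Proof.* By Shehtman's theorem [16], some superintuitionistic logic $\Lambda=\mathbf{IPC}+\lambda$ is undecidable. From an intuitionistic formula $\psi(s_1,\dots,s_n)$ we compute finitely many axioms for a logic $L_\psi$. It will equal $\mathbf J+\gamma$ if $\psi\in\Lambda$, and lack the IPR otherwise. By Lemma 6.2, this proves the theorem.

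*Relativization.* For an intuitionistic formula $\alpha$ and a formula $\varepsilon$, let $\alpha^\varepsilon$ result from replacing $\bot$ by $\varepsilon$ and each atom $s$ by $s\vee\varepsilon$. Then $\varepsilon\to\alpha^\varepsilon\in\mathbf J$, and theorems of $\mathbf{IPC}$ become theorems of $\mathbf J$. On the downset where $\varepsilon$ is false, $\alpha^\varepsilon$ is evaluated as $\alpha$ is in that subposet.

*Coding by two atoms.* Build a finite intuitionistic model $W$ for atoms $u,v$ as follows. Start with four maximal points carrying the four valuations. Repeatedly add a layer having one point, with $u$ and $v$ false, below each two-element subset of the previous layer. Stop when the last layer has distinct points $w_0,\dots,w_{n+1}$.

No two points of $W$ are bisimilar, so all its upsets are definable. Find formulas $\alpha_i$ and $\beta_i$ defining ${\uparrow}w_i$ and ${\uparrow}w_i\setminus\{w_i\}$. Let $\varepsilon_i$ be $(\alpha_i\to\beta_i)^f$ with $f\to p$ substituted for $u$ and $f\to q$ for $v$. Put $\varepsilon=\varepsilon_0\vee\varepsilon_{n+1}$.

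*The axioms.* Let $\bar r,\bar r'$ be disjoint fresh copies of the atoms of $\lambda$, and let $e_1,e_2,e_3$ be further fresh atoms. Define
$$\begin{aligned}
\theta(p,q,\bar r)&=\big(\gamma\to\lambda^\varepsilon(\bar r)\big)\wedge\big((\gamma\to\psi^\varepsilon(\varepsilon_1,\dots,\varepsilon_n))\to\gamma\big),\\
\chi&=f\to\big(e_1\vee(e_1\to(e_2\vee(e_2\to e_3)))\big),\\
L_\psi&=\mathbf J+\big(\gamma\vee\theta(p,q,\bar r)\vee\theta(q,p,\bar r')\big)+(\gamma\vee\chi).
\end{aligned}$$
Clearly $L_\psi\subseteq\mathbf J+\gamma$. A frame validates $\chi$ iff $Q\setminus\{*\}$ has no three-point chain.

*Case 1: $\psi\in\Lambda$.* Then $\psi$ follows in $\mathbf{IPC}$ from finitely many instances of $\lambda$. Relativizing, we find tuples $\bar\tau_j$ of formulas such that $\bigwedge_j\theta(p,q,\bar\tau_j)\to\gamma\in\mathbf J$. Symmetrically, $\bigwedge_k\theta(q,p,\bar\tau'_k)\to\gamma\in\mathbf J$ for suitable $\bar\tau'_k$. All the formulas $\gamma\vee\theta(p,q,\bar\tau_j)\vee\theta(q,p,\bar\tau'_k)$ belong to $L_\psi$. By distributivity $\gamma\in L_\psi$, so $L_\psi=\mathbf J+\gamma$.

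*Case 2: $\psi\notin\Lambda$.* Take an Esakia space $M$ validating $\Lambda$, with a valuation refuting $\psi$. Let $N$ be the topological sum of $M$, $W$ and a new root $x$. Put each $m\in M$ below ${\uparrow}w_0$ and ${\uparrow}w_{n+1}$, and also below ${\uparrow}w_i$ for each $1\le i\le n$ such that $s_i$ is false at $m$.

Make $u,v$ false outside $W$. No point outside $W$ satisfies any $\alpha_i$, since it sees both $w_0$ and $w_{n+1}$. So $\alpha_i\to\beta_i$ is false in $N$ exactly on ${\downarrow}w_i$.

Let $X$ have normal part $N$ and abnormal points $c<a,b<*$. Put $|c|=\{x\}$, and let $|a|$ and $|b|$ be the falsity sets of $u$ and $v$. We claim that $X$ validates $L_\psi$. It validates $\chi$, and $\gamma$ can fail only at $x$. So consider a valuation under which $\gamma$ fails at $x$.

After exchanging $p$ and $q$ if necessary, $p$ is false at $a$ and true at $b$, while $q$ is true at $a$ and false at $b$. Hence $\varepsilon_i$ is false exactly on ${\downarrow}w_i$, and $\varepsilon$ is false exactly on $M\cup\{x\}$. Since $M$ validates $\lambda$, the formula $\lambda^\varepsilon$ holds at all points other than $x$. So the first conjunct of $\theta$ is true at $x$. Moreover, $\psi^\varepsilon(\varepsilon_1,\dots,\varepsilon_n)$ fails at a point of $M$, where $\gamma$ holds. So the second conjunct is true at $x$ too. This proves the claim.

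For a fresh atom $s$ we have
$$\gamma\to s,\ \chi\to s\ \vdash_{L_\psi}\ s.$$
Suppose that $\delta(s)$ satisfies $\gamma\to s\vdash_{L_\psi}\delta$ and $\delta,\chi\to s\vdash_{L_\psi}s$. Let $Y$ be the six-point chain with two normal points. It validates $\gamma$, and hence $L_\psi$.

Choose valuations refuting $\gamma$ at the root of $X$ and $\chi$ at the root of $Y$, with $s$ false exactly at the two roots. Then $\gamma\to s$ is true in $X$, and so is $\delta$. Both frames cover the three-point chain with two normal points, by maps preserving $s$. Therefore $\delta$ is true in $Y$. But $\chi\to s$ is also true in $Y$, while $s$ is not. This contradiction shows that $L_\psi$ lacks the IPR. ∎

**Corollary 6.4.** *The set of formulas $\varphi$ for which $\mathbf J+\varphi$ has the CIP is recursively enumerable but not recursive.*

*Proof.* By Theorem 6.1, there are formulas $\varphi_1,\dots,\varphi_k$ such that $\mathbf J+\varphi$ has the CIP iff it equals some $\mathbf J+\varphi_i$. Equality of finitely axiomatized logics is recursively enumerable. The rest is Theorem 6.3. ∎
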